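\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BA}{\mathrm{BA}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}

\title{Rational approximation on quadrics:\\ the Cauchy--Schwarz inequality and a count of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the simplex lemma of Kleinbock and de Saxc\'e for rational quadrics, and of the three theorems which they deduce from it. The lemma comes from the Cauchy--Schwarz inequality. The theorems on submanifolds are then obtained by counting balls, and the two theorems on decaying measures follow from a single estimate. No dynamics and no earlier result on Schmidt games is used.
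\end{abstract}

\section{Introduction}

Diophantine approximation asks how close a real point can be to rational points of a given height. When the real point lies on a variety $X$ and the rational points are required to lie on $X$ too, the approximation is called \emph{intrinsic}. This theory was developed for spheres in \cite{KMe} and for general rational quadrics in \cite{FKMSq}. To show that many points of $X$ are not too well approximable, one usually relies on a \emph{simplex lemma} in the tradition of Davenport \cite{Dav}: rational points of small height in a small ball lie in a hyperplane. See \cite{FKMSg,FMS} for this method in the intrinsic setting.

Kleinbock and de Saxc\'e \cite{KS} found that on a quadric the hyperplane can be replaced by a totally isotropic rational subspace. They drew three consequences, on extremality, on very well approximable points and on badly approximable points. Their proof of the lemma uses a diagonal flow, but they point out in \cite[Remark~3.3]{KS} that a direct computation is possible, and carry it out for spheres. One evaluates the quadratic form on the difference of two normalized representatives. The general case is sketched in a comment in the arXiv source of \cite{KS}, and an affine version is due to Kleinbock and Moshchevitin \cite[Lemma~5.1]{KMo}. This computation is the shortest earlier proof of the lemma that we know. The consequences are obtained in \cite{KS} from two covering arguments modelled on Pollington and Velani \cite{PV}, and from results of \cite{BFKRW} on games.

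This note proves the lemma and the three consequences in full generality, with the following simplifications.
\begin{itemize}
\item The lemma, together with its stronger form \cite[Lemma~5.1]{KS}, is read off from the Cauchy--Schwarz inequality for the forms $\lambda\|\cdot\|^2\pm Q$. No representatives have to be normalized and no metrics compared. The resulting estimate is known up to its constant, and the gain over the direct computation is modest. The larger savings are in the applications.
\item On submanifolds, one count of balls gives both the dimension bound and extremality. Decay properties of measures are not needed, and the count applies to arbitrary sets.
\item For decaying measures, one estimate replaces the two covering arguments.
\item In the game, a greedy strategy works on every compact subset of $X$, whether or not the radii tend to zero. The transfer of winning strategies to subsets is no longer needed.
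\end{itemize}
Apart from the Borel--Cantelli lemma and basic properties of Hausdorff dimension, everything we use is proved below.

The results are stated in \S\ref{sec:setting}. We prove the simplex lemma in \S\ref{sec:simplex} and its consequences in \S\ref{sec:applications}, and end with some remarks in \S\ref{sec:further}. Statement numbers in \cite{KS,KMo} refer to the arXiv versions.

\section{General setting and main results}\label{sec:setting}

Let $n\geq1$. We give $\PP^n(\R)$ the usual metric
\[
\dist([\x],[\y])=\frac{\|\x\wedge\y\|}{\|\x\|\,\|\y\|},
\]
the sine of the angle between the two lines. We write $B(x,\rho)$ for a closed ball, and $S^{(\eta)}$ for the open $\eta$-neighborhood of a set $S$. The height $H(v)$ of a rational point $v$ is the maximum norm of a primitive integer vector $\bv$ representing it. Thus $\|\bv\|\leq\sqrt{n+1}\,H(v)$.

Let $X\subset\PP^n(\R)$ be the zero set of a nonzero rational quadratic form $Q$, which may be degenerate. After scaling, $Q(\x)=b(\x,\x)$ for a symmetric bilinear form $b$ with integer coefficients. By an \emph{isotropic subspace} we always mean the projectivization of a rational subspace $E\subset\R^{n+1}$, possibly zero, on which $Q$ vanishes. The rank $r=\rk_\Q X$ is the largest dimension of such an $E$, so isotropic subspaces have dimension at most $r-1$.

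For $x\in X$, the \emph{Diophantine exponent} $\beta(x)$ is the infimum of the $\gamma>0$ such that
\begin{equation}\label{exponent}
\inf_{v\in X(\Q)}H(v)^\gamma\dist(x,v)>0 .
\end{equation}
We put $W_\beta=\{x\in X:\beta(x)\geq\beta\}$, and let $\BA_X$ be the set of $x\in X$ that satisfy \eqref{exponent} with $\gamma=1$. We agree that $\dim_H\varnothing=-\infty$. If $r=0$, there are no rational points and all the statements below are trivial, so we assume $r\geq1$.

In the next three theorems, which are Theorems 2.3--2.5 of \cite{KS}, $M\subset X$ is a $C^1$ submanifold of dimension $k\geq r$.

\begin{theorem}[Extremality]\label{thm:ext}
Lebesgue-almost every $x\in M$ satisfies $\beta(x)\leq1$.
\end{theorem}

\begin{theorem}[Very well approximable points]\label{thm:dim}
For every $\beta\geq1$,
\[
\dim_H(M\cap W_\beta)\leq k-(k+1-r)\left(1-\tfrac1\beta\right).
\]
\end{theorem}

\begin{theorem}[Badly approximable points]\label{thm:ba}
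One has $\dim_H(M\cap\BA_X)=k$.
\end{theorem}

Their general forms, Theorems 4.2, 4.6 and 4.10 of \cite{KS}, are Theorems \ref{thm:iad}, \ref{thm:ahlfors} and \ref{thm:game} below.

\section{Positive forms and the simplex lemma}\label{sec:simplex}

Let $\lambda$ be the maximum of $|Q|$ on the unit sphere. This is the operator norm of a nonzero symmetric integer matrix, so $\lambda\geq1$. For the rest of the paper we set
\[
c=\frac1{5(n+1)\lambda}.
\]

\begin{lemma}[Simplex lemma]\label{simplex}
Let $x\in\PP^n(\R)$ and $\rho>0$. The points $v\in X(\Q)$ with
\[
H(v)\leq c/\rho\qquad\text{and}\qquad\dist(x,v)\leq\sqrt{\rho/H(v)}
\]
span an isotropic subspace. In particular, so do the points of $X(\Q)\cap B(x,2\rho)$ of height at most $c/\rho$.
\end{lemma}

The idea is that adding $\pm b/\lambda$ to the Euclidean inner product does not change the length of a vector on which $Q$ vanishes.

\begin{lemma}\label{cs}
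If $Q(\bv)=Q(\bw)=0$, then
$\lambda|\langle\bv,\bw\rangle|+|b(\bv,\bw)|\leq\lambda\|\bv\|\,\|\bw\|$.
\end{lemma}

\begin{proof}
The forms $\lambda\langle\cdot,\cdot\rangle\pm b$ are positive semidefinite, so the Cauchy--Schwarz inequality gives
$|\lambda\langle\bv,\bw\rangle\pm b(\bv,\bw)|\leq\lambda\|\bv\|\,\|\bw\|$ for both signs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{simplex}]
Take two such points $v,w$, with primitive representatives $\bv,\bw$. Since $1-|\cos\theta|\leq\sin^2\theta$, Lemma~\ref{cs} and the triangle inequality give
\[
|b(\bv,\bw)|\leq\lambda\|\bv\|\,\|\bw\|\dist(v,w)^2
\leq(n+1)\lambda\rho\left(\sqrt{H(v)}+\sqrt{H(w)}\right)^2\leq\frac45 .
\]
So the integer $b(\bv,\bw)$ is zero, and $Q$ vanishes on the span of all the representatives. For the last assertion, $H(v)\leq c/\rho$ implies $(2\rho)^2\leq\rho/H(v)$, because $4c\leq1$.
\end{proof}

\begin{remark}
Bounding an indefinite form by a positive one is a classical device, going back to Hermite. Here it loses nothing for the sphere $Q(\bp,q)=\|\bp\|^2-q^2$: Lemma~\ref{cs} is then an equality, both sides being $2|qq'|$ for $\bv=(\bp,q)$ and $\bw=(\bp',q')$.
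\end{remark}

\section{Applications to Diophantine approximation}\label{sec:applications}

Implied constants may depend on $X$ and on the set or measure under study, but not on centers, radii, heights or subspaces. A set is \emph{$\eta$-separated} if its points are at mutual distance greater than $\eta$. The balls of radius $\eta$ around a maximal $\eta$-separated subset of $S$ cover $S$.

A finite measure $\mu$ with support $K$ is \emph{Ahlfors-regular of dimension $\delta$} if $\mu(B(x,\rho))\asymp\rho^\delta$ for $x\in K$ and $0<\rho\leq1$. We then call $K$ \emph{$\delta$-regular}. Comparing measures of balls, we see that for $x\in K$ and $0<\eta\leq\rho\leq1$,
\begin{equation}\label{count}
\text{maximal $\eta$-separated subsets of $K\cap B(x,\rho)$ have $\asymp(\rho/\eta)^\delta$ points.}
\end{equation}
In particular $\dim_HK\leq\delta$. The space $\PP^\ell(\R)$ is $\ell$-regular. A $C^1$ submanifold of dimension $k$ is a countable union of $k$-regular sets, namely bi-Lipschitz images of $[0,1]^k$.

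The rank enters through one observation. If $L$ is an isotropic subspace and $0<\eta\leq\rho\leq1$, then
\begin{equation}\label{tube}
B(x,\rho)\cap L^{(\eta)}\text{ is covered by $O\big((\rho/\eta)^{r-1}\big)$ balls of radius $2\eta$.}
\end{equation}
Indeed, center the balls at a maximal $\eta$-separated subset of $L\cap B(x,2\rho)$, and apply \eqref{count} in $L$, which is isometric to $\PP^\ell(\R)$ with $\ell\leq r-1$.

For $T\geq1$, let $X_T$ be the set of points of $X(\Q)$ of height at most $T$. Let $\rho=c/T$ and $0<\eta\leq\rho$. A point within $\eta$ of $B(x,\rho)$ lies in $B(x,2\rho)$, so Lemma~\ref{simplex} gives, for every $x$, an isotropic subspace $L$ with
\begin{equation}\label{local}
B(x,\rho)\cap X_T^{(\eta)}\subset L^{(\eta)}.
\end{equation}
The following standard lemma relates these neighborhoods to the exponent.

\begin{lemma}\label{limsup}
Let $\gamma>1$, $\eta_j=2^{-\gamma j}$ and $E_j=X_{2^j}^{(\eta_j)}$.
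\begin{enumerate}
\item[(a)] If $\beta(x)>\gamma$, then $x$ lies in infinitely many $E_j$.
\item[(b)] Let $K\subset X$. If $K\cap E_j$ is covered by $O(\eta_j^{-s})$ balls of radius $2\eta_j$ for all large $j$, then $\dim_H(K\cap W_\beta)\leq s$ for every $\beta>\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x\notin E_j$ for all $j\geq j_0$. Given $v\in X(\Q)$, take the least $j\geq j_0$ with $2^j\geq H(v)$. Then $\dist(x,v)\geq2^{-\gamma j}\geq(2^{j_0+1}H(v))^{-\gamma}$, so $\beta(x)\leq\gamma$. This proves (a). For (b), the balls of index $j\geq J$ cover $K\cap W_\beta$ for every large $J$, and $\sum_{j\geq J}\eta_j^{t-s}\to0$ as $J\to\infty$ whenever $t>s$.
\end{proof}

\subsection{Extremality and Hausdorff dimension on submanifolds}

Theorems \ref{thm:ext} and \ref{thm:dim} both come from the next statement. For other instances of the principle that large dimension can stand in for a decay condition, see \cite[Proposition~6.3]{KW} and \cite{DFSU}.

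\begin{theorem}\label{thm:count}
Let $K\subset X$ be any set which, for each $\rho\in(0,1)$, is covered by $O(\rho^{-k})$ balls of radius $\rho$. Then for every $\beta\geq1$,
\[
\dim_H(K\cap W_\beta)\leq\frac{k+(\beta-1)(r-1)}{\beta}.
\]
\end{theorem}

\begin{proof}
The case $\beta=1$ is clear, so let $1<\gamma<\beta$. Put $T=2^j$, with $j$ so large that $\eta_j=T^{-\gamma}\leq c/T$. Cover $K$ by $O(T^k)$ balls of radius $c/T$. By \eqref{local} and \eqref{tube}, the part of $E_j$ in each of them is covered by $O(T^{(\gamma-1)(r-1)})$ balls of radius $2\eta_j$. So Lemma~\ref{limsup} applies with $s=\big(k+(\gamma-1)(r-1)\big)/\gamma$. Now let $\gamma\to\beta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ext} and \ref{thm:dim}]
Apply Theorem~\ref{thm:count} to countably many $k$-regular sets whose union is $M$. The bound obtained is that of Theorem~\ref{thm:dim}. For $\beta>1$ it is smaller than $k$, so $M\cap W_\beta$ is Lebesgue-null. Taking $\beta=1+1/m$ for $m=1,2,\dots$ gives Theorem~\ref{thm:ext}.
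\end{proof}

\subsection{Decaying measures}

\begin{definition}
Let $\alpha>0$. A finite Borel measure $\mu$ on $X$ is \emph{$\alpha$-isotropically absolutely decaying}, or \emph{$\alpha$-IAD}, if
\[
\mu\big(B(x,\rho)\cap L^{(\eps\rho)}\big)\ll\eps^\alpha\mu\big(B(x,\rho)\big)
\]
for all $x$ in the support of $\mu$, all isotropic subspaces $L$, all $\rho\in(0,1)$ and all $\eps>0$.
\end{definition}

This is \cite[Definition~4.1]{KS}, except that we impose the condition only at points of the support, as we did for Ahlfors regularity. The covering method below is that of \cite{PV}, but we need to apply it only once.

\begin{lemma}\label{measure}
If $\mu$ is $\alpha$-IAD, then $\mu\big(X_T^{(\eta)}\big)\ll(T\eta)^\alpha$ for all $T\geq1$ and $\eta>0$.
\end{lemma}

\begin{proof}
Put $\rho=c/T$. Since $\mu$ is finite, we may assume $\eta\leq\rho$. Let $B_1,B_2,\dots$ be the balls of radius $\rho$ around a maximal $\rho$-separated subset of the support. They cover the support, with bounded multiplicity by \eqref{count} in $\PP^n(\R)$. By \eqref{local} and the decay condition,
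\[
\mu\big(X_T^{(\eta)}\big)\leq\sum_i\mu\big(B_i\cap X_T^{(\eta)}\big)\ll(\eta/\rho)^\alpha\sum_i\mu(B_i)\ll(T\eta)^\alpha.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:iad}
If $\mu$ is $\alpha$-IAD, then $\beta(x)\leq1$ for $\mu$-almost every $x$.
\end{theorem}

\begin{proof}
For each $\gamma>1$, Lemma~\ref{measure} gives $\mu(E_j)\ll2^{-j\alpha(\gamma-1)}$. By Borel--Cantelli and Lemma~\ref{limsup}(a), $\beta(x)\leq\gamma$ almost everywhere.
\end{proof}

\begin{theorem}\label{thm:ahlfors}
Let $\mu$ be $\alpha$-IAD and Ahlfors-regular of dimension $\delta$, with support $K$. Then for every $\beta\geq1$,
\[
\dim_H(K\cap W_\beta)\leq\delta-\alpha\left(1-\tfrac1\beta\right).
\]
\end{theorem}

\begin{proof}
The case $\beta=1$ is clear, so let $1<\gamma<\beta$. Let $F$ be a maximal $2\eta_j$-separated subset of $K\cap E_j$. The balls $B(y,\eta_j)$, $y\in F$, are disjoint and lie in $X_{2^j}^{(2\eta_j)}$. By Lemma~\ref{measure},
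\[
\#F\cdot\eta_j^\delta\ll(2^j\eta_j)^\alpha=\eta_j^{\alpha(1-1/\gamma)}.
\]
So Lemma~\ref{limsup} applies with $s=\delta-\alpha(1-1/\gamma)$. Now let $\gamma\to\beta$.
\end{proof}

\subsection{Badly approximable points}

The \emph{isotropic game} of \cite{KS} is a variant of the hyperplane absolute game of \cite{BFKRW}. It is played on a nonempty compact set $K\subset X$, with a parameter $\sigma\in(0,\frac13)$. At turn $i\geq0$, Bob chooses a ball $B_i=K\cap B(x_i,\rho_i)$ with $x_i\in K$. Alice then chooses an isotropic subspace $L_i$ and a number $\eps_i\in(0,\sigma\rho_i]$. Bob's next ball must satisfy
\[
B_{i+1}\subset B_i\smallsetminus L_i^{(\eps_i)}\qquad\text{and}\qquad\rho_{i+1}\geq\sigma\rho_i .
\]
A set $S$ is \emph{isotropically winning on $K$} if, for every $\sigma$, Alice has a strategy under which either Bob runs out of moves or $\bigcap_iB_i$ meets $S$. The first alternative is needed even for $K=X$: if $n=1$ and $Q=x_1x_2$, then $X$ consists of two rational points and $\BA_X$ is empty.

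\begin{theorem}\label{thm:game}
The set $\BA_X$ is isotropically winning on every nonempty compact $K\subset X$. More precisely, Alice can ensure that $\varnothing\neq\bigcap_iB_i\subset\BA_X$ in every infinite play.
\end{theorem}

\begin{proof}
Put $\kappa=\sigma\min(\rho_0,\sigma c)$ and list $X(\Q)$ in order of nondecreasing height. Call $v\in X(\Q)$ \emph{alive} at turn $i$ if $\dist(y,v)<\kappa/H(v)$ for some $y\in B_i$, and \emph{dead} otherwise. Dead points stay dead. Alice goes through the live points in order, for as long as they span an isotropic subspace. She plays this span as $L_i$, with $\eps_i=\sigma\rho_i$.

We claim that
\begin{equation}\label{alive}
\kappa/H(v)\leq\sigma\rho_i\qquad\text{for every $v$ alive at turn $i$.}
\end{equation}
This holds for $i=0$. Assume it for some $i$. Then the live points lie in $B(x_i,2\rho_i)$, so by Lemma~\ref{simplex} those of height at most $c/\rho_i$ all belong to $L_i$. Also by \eqref{alive}, every live point of $L_i$ is dead at turn $i+1$. Hence a point $v$ alive at turn $i+1$ has $H(v)>c/\rho_i$, and
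\[
\kappa/H(v)\leq\kappa\rho_i/c\leq\sigma^2\rho_i\leq\sigma\rho_{i+1}.
\]
This proves the claim.

At each turn the first live point of the list, if there is one, belongs to $L_i$ and dies. So in an infinite play every point dies. Thus each $x\in\bigcap_iB_i$ satisfies $\dist(x,v)\geq\kappa/H(v)$ for all $v\in X(\Q)$. The intersection is nonempty by compactness.
\end{proof}

To pass from the game to Hausdorff dimension, we follow Schmidt's idea \cite{Sch} of letting Bob's choices generate a Cantor set. The next statement implies Theorem~\ref{thm:ba}, since $M$ contains a $k$-regular set.

\begin{theorem}\label{thm:thick}
Let $K\subset X$ be $\delta$-regular with $\delta>r-1$. Then $\dim_H(K\cap U\cap\BA_X)=\delta$ for every open set $U$ that meets $K$.
\end{theorem}

\begin{proof}
Only the lower bound needs proof. Take $\sigma$ small and $B_0\subset U$ with $\rho_0\leq1$, and let Alice follow the strategy above. Suppose that Bob has played $K\cap B(x,\rho)$ with $\rho\leq1$ and that Alice has answered $L$.

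By \eqref{count}, $K\cap B(x,\rho/2)$ contains an $8\sigma\rho$-separated set of $\gg\sigma^{-\delta}$ points. By \eqref{tube}, only $O(\sigma^{1-r})$ of them lie in $L^{(2\sigma\rho)}$, since a ball of radius $4\sigma\rho$ contains at most one. As $\delta>r-1$, at least $m=\lceil a\sigma^{-\delta}\rceil\geq2$ points remain when $\sigma$ is small enough, where $a>0$ depends only on $K$ and $X$. The balls of radius $\sigma\rho$ around $m$ of these points are legal moves for Bob, at mutual distance greater than $\sigma\rho$. Label them $0,\dots,m-1$.

Each sequence of digits $(d_i)_{i\geq1}$ now defines a play with $\rho_i=\sigma^i\rho_0$, and hence a point of $K\cap U\cap\BA_X$. Send this point to $\sum_id_im^{-i}$. If two sequences first differ in place $j$, the two points are at distance at least $\sigma^j\rho_0$, while their images differ by at most $m^{1-j}$. We have therefore mapped a subset of $K\cap U\cap\BA_X$ onto $[0,1]$ by a H\"older map of exponent $s=\log m/\log(1/\sigma)$. This subset has dimension at least $s$, and $s\to\delta$ as $\sigma\to0$.
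\end{proof}

\section{Further remarks}\label{sec:further}

\textbf{Khintchine's theorem.}
Lemma~\ref{measure} also gives the convergence statement of \cite[Remark~4.5]{KS}. Let $\mu$ be $\alpha$-IAD, and let $\psi>0$ be nonincreasing with $\sum_qq^{\alpha-1}\psi(q)^\alpha<\infty$. Then $\sum_j(2^j\psi(2^j))^\alpha<\infty$. Taking $T=2^{j+1}$ and $\eta=\psi(2^j)$, we see that for almost every $x$ only finitely many $v\in X(\Q)$ satisfy $\dist(x,v)<\psi(H(v))$. Letting $\eta\to0$ in the lemma shows that $\mu(X(\Q))=0$. Hence $\inf_v\dist(x,v)/\psi(H(v))>0$ almost everywhere.

\bigskip

\noindent\textbf{Arbitrary sets.}
Theorem~\ref{thm:count} holds for every $K\subset X$ with $k$ equal to its packing dimension, because for each $k'>k$ the set $K$ is a countable union of sets satisfying the hypothesis with exponent $k'$. When $r=1$ the bound is $k/\beta$, which contains \cite[Corollary~4.9]{KS}.

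\bigskip

\noindent\textbf{Submanifolds of small dimension.}
The count says nothing about submanifolds of dimension less than $r$, since these may lie in an isotropic subspace. For Diophantine exponents on analytic submanifolds beyond the range considered here, see \cite{dS}.

\end{document}
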